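\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OOO}{\mathfrak{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}
\allowdisplaybreaks

\begin{document}

\title{The distance from a characteristic function to $z^nH^\infty$}
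\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distance from the characteristic function of a set $E\subset\T$ to $z^nH^\infty$, for every measurable $E$ and every $n\ge1$. It is given by the largest zero of an explicit $n\times n$ Toeplitz determinant that involves only $n$ Fourier coefficients of $\chi_E$. We also find the extremal functions, a sharp comparison with the concentration of polynomials on $E$, and the exact asymptotics for an arc. This answers three questions of Chalendar, Garcia, Ross and Timotin.
\end{abstract}

\maketitle

\section{Introduction}

A classical linear extremal problem asks for the norm of the functional that a bounded function on the unit circle $\T$ induces on the Hardy space $H^1$. By duality this norm is a distance to $H^\infty$, and by Nehari's theorem it is the norm of a Hankel operator \cite{Ga,Peller}. For a rational symbol the operator has finite rank, and the problem becomes one of linear algebra. For a symbol with jumps the operator is not compact, and few exact values are known.

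This paper concerns the quantities
\begin{equation}\label{eq:Lambda}
\Lambda_n(E):=\sup_{F\in b(H^1)}\left|\frac1{2\pi i}\int_E F(\zeta)\overline{\zeta}^{\,n}\,d\zeta\right|=\dist(\chi_E,z^nH^\infty),
\end{equation}
where $b(H^1)$ is the unit ball of $H^1$ and $E\subset\T$ has Lebesgue measure $|E|\in(0,2\pi)$. They were introduced by Chalendar, Garcia, Ross and Timotin \cite{CGRT}, who proved that $\Lambda_n(E)=\frac12$ for $n\le0$ and that
\begin{equation}\label{eq:phi}
\Lambda_1(E)=\phi\Big(\frac{|E|}{2\pi}\Big),\qquad \phi(x):=\frac12\sec\frac{\pi x}{1+2x}.
\end{equation}
Their main theorem treats the arc $I_\alpha=\{e^{it}:|t|<\alpha\}$. It identifies $\Lambda_n(I_\alpha)$ as the value of a parameter for which a certain conformal map exists; for $n\ge2$ neither the map nor the value is explicit. For other sets they obtained estimates, notably $\Lambda_n(E)\le\Lambda_n(I_{|E|/2})$. They asked whether the supremum is attained for an arc when $n=1$, whether $\Lambda_n(I_\alpha)$ increases with $\alpha$, and how fast $\Lambda_n(E)$ tends to $1$ when $E$ is a fat Cantor set.

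Our main result, proved in Section~\ref{se:main}, evaluates $\Lambda_n(E)$ for all $E$ and all $n\ge1$. Let $\Psi_n$ be the lower triangular $n\times n$ Toeplitz matrix whose first column is
\[
\big(\widehat{\chi_E}(0),\ 2\widehat{\chi_E}(1),\ \dots,\ 2\widehat{\chi_E}(n-1)\big),
\]
and, with $\Im A=(A-A^*)/2i$, set
\begin{equation}\label{eq:M}
M_n(\beta):=\Im\exp\big(i\beta-i(\pi-2\beta)\Psi_n\big).
\end{equation}
Then
\[
\Lambda_n(E)=\tfrac12\sec\beta_n,\qquad \beta_n=\max\big\{\beta\in(0,\tfrac\pi2):\det M_n(\beta)=0\big\}.
\]
The other zeros give all the other singular values of the Hankel operator that exceed $\frac12$. A null vector of $M_n(\beta_n)$ yields formulas for the best approximant and for a function attaining the supremum in \eqref{eq:Lambda}.

In Section~\ref{se:estimates} we compare $\Lambda_n(E)$ with the largest fraction $\kappa_n(E)$ of its squared $L^2$ norm that a polynomial of degree less than $n$ can place on $E$. We prove that
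\begin{equation}\label{eq:twosided}
\frac12\le\frac{1-\Lambda_n(E)}{1-\kappa_n(E)}\le\frac{\pi}{3\sqrt3}=0.6045\ldots
\end{equation}
Neither constant can be improved, even for a fixed set and large $n$. In Section~\ref{se:arc} we show that $\Lambda_n(I_\alpha)$ is strictly increasing in $\alpha$ and that
\[
1-\Lambda_n(I_\alpha)\sim\frac{2\sqrt{\pi n\sin(\alpha/2)}}{\cos(\alpha/2)}\,\tan^{2n}\frac{\pi-\alpha}4,\qquad n\to\infty;
\]
the estimate in \cite{CGRT} is $O(1/n)$. In Section~\ref{se:general} we show that for $n\ge2$ arcs are the only maximizers among sets of given measure. We also show that for Cantor sets the convergence can be arbitrarily slow, or nearly as fast as for an arc. Finally, we replace $z^n$ by an arbitrary inner function.

Several of our tools are classical. Exponentiating the Herglotz integral of a bounded function is the device of Akhiezer and Krein for the $L$-problem of moments \cite{AK}, and such an exponential occurs in \cite[\S3]{CGRT}. The resolvent computation in Lemma~\ref{le:key} is the Wiener--Hopf factorization familiar from the spectral theory of self-adjoint Toeplitz operators \cite{Ros}. We combine it with the Birman--Schwinger principle. For a rational function times the conjugate of an inner function, Foias, Tannenbaum and Zames \cite{FTZ} reduced the computation of Hankel singular values to a finite determinant.

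\section{Preliminaries}\label{se:prelim}

Throughout, $n\ge1$, $|E|\in(0,2\pi)$, and $\chi=\chi_E$. Norms and inner products are taken with respect to normalized Lebesgue measure $m$ on $\T$, so that $|E|=2\pi m(E)$. Let $\PP_n$ be the space of polynomials of degree less than $n$. We write $P_+$ and $P_n$ for the orthogonal projections of $L^2$ onto $H^2$ and $\PP_n$; the latter also makes sense on $L^1$.

\subsection{Truncated Toeplitz operators}
For $g\in L^1$, define $A_{n,g}p=P_n(gp)$ for $p\in\PP_n$. We identify $A_{n,g}$ with its matrix $(\widehat g(j-k))_{0\le j,k<n}$. In this notation
\[
\kappa_n(E)=\norm{A_{n,\chi}}=\max\Big\{\int_E|p|^2\,dm:\ p\in\PP_n,\ \norm p=1\Big\}.
\]
If $g\in H^1$, then $A_{n,g}$ is multiplication by $g$ modulo $z^n$. The conjugation $C_ng:=z^{n-1}\overline g$ commutes with $P_n$, and it maps $H^2$ onto $L^2\ominus z^nH^2$.

\subsection{Hankel operators}
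For $g\in H^2$, let $\Gamma g$ be the orthogonal projection of $\chi g$ onto $C_nH^2$. Then $\overline z^{\,n}\Gamma$ is the Hankel operator with symbol $\overline z^{\,n}\chi$, and Nehari's theorem gives $\Lambda_n(E)=\norm\Gamma$.

Let $Tg=P_+(\chi g)$ be the Toeplitz operator on $H^2$ with symbol $\chi$. We have $0\le T\le1$. Moreover $T$ is injective, since a nonzero $H^2$ function cannot vanish on $E$. From $\norm{\Gamma g}^2=\norm{\chi g}^2-\norm{Tg}^2+\norm{P_nTg}^2$ we obtain
\begin{equation}\label{eq:GG}
\Gamma^*\Gamma=T-T^2+TP_nT.
\end{equation}

\subsection{An outer function}
The following parameters are always tied to $\beta\in(0,\frac\pi2)$:
\[
r=\tfrac12\sec\beta,\qquad c=\pi-2\beta,\qquad \lambda=re^{i\beta}.
\]
Thus $r$ increases from $\frac12$ to $\infty$, and $\lambda+\overline\lambda=1$. Let
\[
\psi(z)=\psi_E(z):=\int_E\frac{\zeta+z}{\zeta-z}\,dm(\zeta)=\widehat\chi(0)+2\sum_{k\ge1}\widehat\chi(k)z^k .
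\]
On $\T$ we have $\psi=\chi+i\widetilde\chi$, where $\widetilde\chi$ is the harmonic conjugate. Put
\[
V:=e^{-ic\psi/2},\qquad h:=e^{i\beta}V^2=e^{i(\beta-c\psi)},\qquad w:=e^{c\widetilde\chi}.
\]

\begin{Lemma}\label{le:V}
The functions $V$ and $1/V$ belong to $H^2$. Almost everywhere on $\T$,
\begin{gather}
\chi V=\lambda(V-\overline V),\qquad \chi/V=\overline\lambda\,(1/V-1/\overline V),\label{eq:factor}\\
\Im h=\sin\beta\,(1-r^{-2}\chi)\,w.\label{eq:Imh}
\end{gather}
Furthermore, $M_n(\beta)=A_{n,\Im h}$.
\end{Lemma}

\begin{proof}
In the unit disk $\D$, the functions $(e^{ic/2}V^2)^{\pm1}$ have argument at most $c/2<\pi/2$ in absolute value. Their moduli are therefore bounded by a multiple of their real parts, so they lie in $H^1$.

On $\T$ we have $\overline V/V=e^{ic\chi}$. Since $\lambda(1-e^{ic})=\lambda+\overline\lambda=1$, this gives $\chi=\lambda(1-\overline V/V)$. That identity and its conjugate are \eqref{eq:factor}.

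Next, $\Im h=w\sin(\beta-c\chi)$, and
\[
\sin(\beta-c)=-\sin3\beta=\sin\beta\,(1-4\cos^2\beta)=\sin\beta\,(1-r^{-2}).
\]
This proves \eqref{eq:Imh}. Finally, $\Psi_n=A_{n,\psi}$, so the exponential in \eqref{eq:M} is $A_{n,h}$.
\end{proof}

\subsection{The basic identity}
Set
\[
D:=r^2-T+T^2=(T-\lambda)(T-\overline\lambda).
\]
Since $D\ge r^2-\frac14>0$, this operator is invertible.

\begin{Lemma}\label{le:key}
If $p\in H^\infty$ and $x=P_+(\overline Vp)$, then
\[
\inner{(1-T^2D^{-1})x,x}=\int_\T(1-r^{-2}\chi)\,|p|^2w\,dm.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:factor}, $(T-\lambda)(Vp)=-\lambda P_+(\overline Vp)=-\lambda x$. Hence
\[
\inner{(T-\lambda)^{-1}x,x}=-\frac1\lambda\inner{Vp,\overline Vp}=-\frac1\lambda\int_\T V^2|p|^2\,dm.
\]
For real $t$ we have $\Im\big(\lambda^2(t-\overline\lambda)\big)=r\sin\beta\,(t-r^2)$, and so
\[
1-\frac{t^2}{r^2-t+t^2}=-\frac1{r\sin\beta}\,\Im\frac{\lambda^2}{t-\lambda}.
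\]
By the spectral theorem, the left side of the asserted identity equals $(\sin\beta)^{-1}\int_\T|p|^2\Im h\,dm$. Now use \eqref{eq:Imh}.
\end{proof}

\section{Evaluation of $\Lambda_n(E)$ for $n\ge1$}\label{se:main}

\subsection{The distance}

\begin{Theorem}\label{th:main}
Let $E\subset\T$ be measurable with $|E|\in(0,2\pi)$, and let $n\ge1$. For $\beta\in(0,\frac\pi2)$ and $r=\frac12\sec\beta$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda_n(E)\le r$;
\item[(ii)] $M_n(\beta)$ is positive semidefinite;
\item[(iii)] $\int_E|p|^2w\,dm\le r^2\int_\T|p|^2w\,dm$ for all $p\in\PP_n$.
\end{enumerate}
There is exactly one $\beta_n\in(0,\frac\pi2)$ for which $M_n(\beta_n)$ is positive semidefinite and singular. It is the largest zero of $\det M_n$ in $(0,\frac\pi2)$, it is less than $\frac\pi3$, and
\[
\Lambda_n(E)=\tfrac12\sec\beta_n.
\]
More generally, the spectrum of $(\Gamma^*\Gamma)^{1/2}$ in $(\frac12,\infty)$ consists of at most $n$ eigenvalues. They are the numbers $\frac12\sec\beta$ for which $\beta\in(0,\frac\pi2)$ is a zero of $\det M_n$, and the multiplicity of the eigenvalue is the order of the zero.
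\end{Theorem}

\begin{proof}
Consider the finite rank operator $X=P_nTD^{-1/2}:H^2\to\PP_n$, and put
\[
W(r):=1-XX^*=P_n(1-T^2D^{-1})|_{\PP_n}.
\]
By \eqref{eq:GG},
\[
r^2-\Gamma^*\Gamma=D^{1/2}(1-X^*X)D^{1/2}.
\]
Hence $r^2-\Gamma^*\Gamma$ is nonnegative, or invertible, precisely when $W(r)$ is. Their kernels have the same dimension.

The map $Yp=P_+(\overline Vp)$ takes $\PP_n$ into itself. Its matrix is triangular, with the unimodular number $\overline{V(0)}$ on the diagonal. Lemmas~\ref{le:V} and~\ref{le:key} give
\begin{equation}\label{eq:congruence}
M_n(\beta)=\sin\beta\;Y^*W(r)Y,\qquad|\det Y|=1.
\end{equation}
Thus (i) and (ii) are equivalent, and (iii) restates (ii) by \eqref{eq:Imh}.

The diagonal entries of $M_n(\beta)$ equal $\sin(\beta-c\,m(E))$, which is negative for small $\beta$. Therefore $\Lambda_n(E)>\frac12$. If $\beta\ge\frac\pi3$, then $r\ge1$, so $\Im h$ is nonnegative on $\T$ and positive almost everywhere off $E$. In this case $M_n(\beta)$ is positive definite, and therefore $\Lambda_n(E)<1$. The operator $r^2-\Gamma^*\Gamma$ is nonnegative and noninvertible only for $r=\norm\Gamma$, and it is invertible for all larger $r$. This proves the assertions about $\beta_n$.

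By \eqref{eq:GG}, $\Gamma^*\Gamma$ is a perturbation of rank at most $n$ of $T-T^2\le\frac14$. Its spectrum above $\frac14$ thus consists of at most $n$ eigenvalues, and we have already located them. It remains to compare multiplicities. The derivative $W'(r)=2rP_nT^2D^{-2}|_{\PP_n}$ is positive definite, because $T$ is injective. Writing $W(r)$ in block form with respect to $\ker W(r_0)$ and its orthogonal complement, we see that $\det W$ vanishes at $r_0$ to order exactly $\dim\ker W(r_0)$. By \eqref{eq:congruence}, $\det M_n(\beta)=\sin^n\beta\,\det W(r)$, and the proof is complete.
\end{proof}

In particular, $\Lambda_n(E)$ depends only on $\widehat\chi(0),\dots,\widehat\chi(n-1)$. Since $\Psi_n-m(E)$ is nilpotent, the exponential in \eqref{eq:M} is a finite sum, and $\det M_n$ is an elementary function of $\beta$.

\begin{Example}\label{ex:two}
For $n=1$ we get $\beta_1=(\pi-2\beta_1)m(E)$, which is \eqref{eq:phi}. The eigenvalues of $M_2(\beta)$ are $\sin(\beta-c\,m(E))\pm c|\widehat\chi(1)|$. Hence $\beta_2$ is the unique solution in $(0,\frac\pi2)$ of
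\[
\sin\big(\beta-(\pi-2\beta)m(E)\big)=(\pi-2\beta)\,|\widehat\chi(1)|.
\]
For a semicircle this reads $\pi\cos c=c$, and $\Lambda_2(I_{\pi/2})=\frac12\csc\frac c2\approx0.896$.
\end{Example}

\subsection{The extremal functions}
In this subsection $\beta=\beta_n$, so that $r=\Lambda_n(E)$. Since $\Im h$ is real, the kernel of $M_n(\beta)$ is invariant under $C_n$. It therefore contains a nonzero polynomial fixed by $C_n$.

\begin{Theorem}\label{th:extremal}
Let $p\in\ker M_n(\beta_n)$ satisfy $C_np=p\ne0$, and put
\[
q=P_n(hp),\qquad \xi=Vp-e^{i\beta}q/V.
\]
Then $C_nq=q$, and the supremum in \eqref{eq:Lambda} is attained at $F=\xi^2/\norm\xi^2$. The unique best approximant to $\chi$ from $z^nH^\infty$ is
\begin{equation}\label{eq:f}
f=\lambda\,\frac{hp-q}{hp-e^{2i\beta}q}.
\end{equation}
\end{Theorem}

\begin{proof}
Since $P_n((h-\overline h)p)=0$, we have $C_nq=P_n(\overline h\,C_np)=P_n(\overline hp)=q$. Define
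\[
\eta:=\lambda(Vp-e^{-i\beta}q/V)=r(hp-q)/V.
\]
The first expression shows that $\eta\in H^2$, and the second that $\eta\in z^nH^2$. Using \eqref{eq:factor} and $e^{i\beta}\overline\lambda=e^{-i\beta}\lambda$, we find
\[
\chi\xi=\lambda(V-\overline V)p-\lambda e^{-i\beta}(1/V-1/\overline V)q
=\eta-\lambda(\overline Vp-e^{-i\beta}q/\overline V).
\]
Because $C_n$ fixes $p$ and $q$, this says that
\begin{equation}\label{eq:Schmidt}
\chi\xi=\eta-\lambda C_n\xi.
\end{equation}
If $\xi$ were zero, then $\eta$ would be zero too. We would have $hp=q=e^{2i\beta}q$, and hence $p=0$. Thus $\xi\ne0$.

Since $C_n\xi\perp z^nH^2$, we obtain
\[
\frac1{2\pi i}\int_E\xi^2\,\overline\zeta^{\,n}\,d\zeta=\inner{\chi\xi,C_n\xi}=-\lambda\norm\xi^2.
\]
As $|\lambda|=r$, the function $F$ is extremal.

A best approximant $f$ exists by weak-$*$ compactness. We identify it by the argument of Adamyan, Arov and Krein (see \cite[Ch.~1]{Peller}). By \eqref{eq:Schmidt} and orthogonality,
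\[
r^2\norm\xi^2\ge\norm{(\chi-f)\xi}^2=\norm{\eta-f\xi}^2+r^2\norm\xi^2.
\]
Hence $f=\eta/\xi$, which is \eqref{eq:f}.
\end{proof}

For $n=1$ we have $p=q=1$, and $F$ is a constant multiple of $1-\cos(\beta+c\psi_E)$. This answers the question of attainment in \cite[\S6]{CGRT}.

\section{Estimating $\Lambda_n(E)$}\label{se:estimates}

The inequality $\Lambda_n(E)\ge\kappa_n(E)$ was observed in \cite[\S4]{CGRT}. The next theorem improves it and supplies a reverse inequality.

\begin{Theorem}\label{th:kappa}
With $\phi$ as in \eqref{eq:phi},
\begin{equation}\label{eq:kappa}
\phi(\kappa_n(E))\le\Lambda_n(E)\le\frac{1+\kappa_n(E)}2.
\end{equation}
Consequently \eqref{eq:twosided} holds.
\end{Theorem}

\begin{proof}
Take $\beta=\beta_n$ and write $\kappa=\kappa_n(E)$. Choose a unit vector $x\in\ker W(r)$. Since $r^2-t+t^2\ge(2r-1)t$, we have
\[
1=\inner{T^2D^{-1}x,x}\le\frac{\inner{Tx,x}}{2r-1}\le\frac\kappa{2r-1}.
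\]
This is the upper bound.

For the lower bound we use the Carath\'eodory--Toeplitz theorem. Since $\Im A_{n,h}\ge0$, there is an analytic function $g$ on $\D$ with $\Im g\ge0$ and $g=h+O(z^n)$. The number $\beta-c\,m(E)$ lies in $(-\pi,\pi)$ and has nonnegative sine, so it lies in $[0,\pi)$. Hence either $g\equiv1$ or $g$ maps $\D$ into the open upper half-plane. In both cases the principal logarithm satisfies
\[
0\le\Im\log g<\pi,\qquad\log g=i(\beta-c\psi)+O(z^n).
\]
It follows that $\beta-cA_{n,\chi}=A_{n,\Im\log g}\ge0$. Thus $\beta\ge(\pi-2\beta)\kappa$, that is, $r\ge\phi(\kappa)$.

Finally, $\phi(x)=\frac12\csc\frac\pi{2(1+2x)}$. The Laurent series of $\csc$ at $0$ has nonnegative coefficients, so $\phi$ is convex on $[0,1]$. Since $\phi(1)=1$ and $\phi'(1)=\pi/(3\sqrt3)$, we get $1-\phi(\kappa)\le\frac\pi{3\sqrt3}(1-\kappa)$. Together with \eqref{eq:kappa}, this proves \eqref{eq:twosided}.
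\end{proof}

\begin{Remark}
If $E$ is invariant under rotation by $2\pi/n$, then $\Psi_n$ is scalar and $\kappa_n(E)=m(E)$. The lower bound in \eqref{eq:kappa} is then an equality. Theorems~\ref{th:arc} and~\ref{th:Cantor}(iii) show that both constants in \eqref{eq:twosided} are sharp for fixed sets as $n\to\infty$.
\end{Remark}

\section{The case of the arc}\label{se:arc}

For $E=I_\alpha$ with $\alpha\in(0,\pi)$, summing the series for $\psi$ gives
\[
h(z)=e^{i(\beta-c\alpha/\pi)}\left(\frac{1-e^{i\alpha}z}{1-e^{-i\alpha}z}\right)^{c/\pi}.
\]
The best approximant found in \cite[\S5]{CGRT} is $r\Phi^n$, where $\Phi$ is the conformal map mentioned in the introduction. By uniqueness, \eqref{eq:f} gives a formula for $\Phi^n$.

\subsection{Asymptotics}
The asymptotic formula for $1-\kappa_n(I_\alpha)$ in the next theorem is due to Slepian \cite{Slepian}. We do not assume it. The argument below follows the method of Szeg\H o and Widom for extremal polynomials \cite{Widom}.

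\begin{Theorem}\label{th:arc}
For fixed $\alpha\in(0,\pi)$, as $n\to\infty$,
\[
1-\Lambda_n(I_\alpha)\sim\frac{1-\kappa_n(I_\alpha)}2\sim\frac{2\sqrt{\pi n\sin(\alpha/2)}}{\cos(\alpha/2)}\,\tan^{2n}\frac{\pi-\alpha}4.
\]
\end{Theorem}

\begin{proof}
Write $I=I_\alpha$, $K=\T\setminus I$, and
\[
s=\sin\frac\alpha2,\qquad\gamma=\cos\frac\alpha2,\qquad v=\frac{1+s}\gamma=\cot\frac{\pi-\alpha}4.
\]
Consider the rational function
\[
J(u)=u\,\frac{\gamma u-1}{u-\gamma},\qquad J'(u)=\gamma\,\frac{u^2-2\gamma u+1}{(u-\gamma)^2}.
\]
It maps $\T$ into $\T$. The solutions of $J(u)=e^{it}$ are $u=e^{it/2}y^{\pm1}$, where
\begin{equation}\label{eq:y}
y+1/y=2\gamma^{-1}\cos(t/2).
\end{equation}
Hence $J^{-1}(K)=\T$. Since $J$ has degree two, it maps $\Delta=\{|u|>1\}\cup\{\infty\}$ conformally onto $\widehat\C\setminus K$.

Let $u=u(z)$ be the inverse map. Then $u(1)=v$ and $J'(v)=2/v$. By \eqref{eq:y}, $u(I)$ lies on the circle $|u-1/\gamma|=s/\gamma$. Moreover, on $I$ the modulus $|u(e^{it})|$ is a strictly decreasing function of $|t|$, and
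\begin{equation}\label{eq:peak}
\log|u(e^{it})|=\log v-\frac{t^2}{8s}+O(t^4).
\end{equation}

For $G$ in the Hardy space $H^2(\Delta)$, define a function on $\C\setminus K$ by
\[
F_G(z)=u^{n-1}G(u)/\sqrt{J'(u)},\qquad u=u(z).
\]
Let $F_G^+$ and $F_G^-$ be its boundary values on $\T$ from inside and from outside. They agree on $I$. A change of variables gives
\begin{equation}\label{eq:isometry}
\inner{G,H}=\int_K\big(F_G^+\overline{F_H^+}+F_G^-\overline{F_H^-}\big)\,dm,\qquad G,H\in H^2(\Delta).
\end{equation}
We claim that, uniformly in $G$,
\begin{equation}\label{eq:Laplace}
\int_I|F_G|^2\,dm=L_n\big(|G(v)|^2+o(1)\norm G^2\big),\qquad L_n:=\frac{v^{2n-1}}2\sqrt{\frac s{\pi n}}.
\end{equation}
Indeed, arc length on $u(I)$ is a Carleson measure for $H^2(\Delta)$. So for small fixed $\delta>0$, the part of $I$ where $|t|\ge\delta$ contributes at most a constant times $|u(e^{i\delta})|^{2n}\norm G^2$, which is $o(L_n)\norm G^2$. The unit ball of $H^2(\Delta)$ is bounded and equicontinuous near $v$. Thus Laplace's method and \eqref{eq:peak} apply uniformly to the remaining part, and they give \eqref{eq:Laplace}.

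Let $k(u)=vu/(vu-1)$ be the reproducing kernel of $H^2(\Delta)$ at $v$. Put $F=F_k$ and $b=k(v)=\norm k^2=\gamma v/(2s)$. The last expression in the theorem equals $1/(2bL_n)$. Since $1-\kappa_n(I)\le2(1-\Lambda_n(I))$ by \eqref{eq:twosided}, it suffices to prove that
\begin{equation}\label{eq:goal}
1-\Lambda_n(I)\le\frac{1+o(1)}{2bL_n},\qquad1-\kappa_n(I)\ge\frac{1+o(1)}{bL_n}.
\end{equation}

The function $F$ is $O(|z-e^{\pm i\alpha}|^{-1/4})$ near the ends of $K$, is bounded near the rest of $K$, and is $O(|z|^{n-1})$ at infinity. Hence $F^+\in H^2$ and $F^-\in C_nH^2$. Let $a=\int_I|F|^2\,dm$. By \eqref{eq:isometry}, $\norm{F^+}^2+\norm{F^-}^2=2a+b$. Therefore
\[
\Lambda_n(I)=\norm\Gamma\ge\frac{|\inner{\chi F^+,F^-}|}{\norm{F^+}\norm{F^-}}\ge\frac{2a}{2a+b}.
\]
Since $a\sim b^2L_n$ by \eqref{eq:Laplace}, the first half of \eqref{eq:goal} follows.

Now let $p\in\PP_n$ satisfy $\int_K|p|^2\,dm=1$. Then $p=F_G$ for some $G\in H^2(\Delta)$, and $\norm G^2=2$. By \eqref{eq:isometry} and the Cauchy--Schwarz inequality,
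\[
|G(v)|^2=\Big|\int_Kp\,\overline{(F^++F^-)}\,dm\Big|^2\le b+2\Big|\int_KF^+\overline{F^-}\,dm\Big|.
\]
Parametrize $K$ by $t\in[\alpha,2\pi-\alpha]$. The two boundary values of $u$ are $e^{it/2\pm i\vartheta}$, where $\cos\vartheta=\gamma^{-1}\cos(t/2)$, and $\vartheta$ increases from $0$ to $\pi$. So $F^+\overline{F^-}$ is the product of $e^{\pm2i(n-1)\vartheta}$, with a fixed sign, and an integrable function independent of $n$. By the Riemann--Lebesgue lemma its integral tends to $0$. Now \eqref{eq:Laplace} gives $\int_I|p|^2\,dm\le(b+o(1))L_n$, uniformly in $p$. This is the second half of \eqref{eq:goal}.
\end{proof}

Since $\kappa_n(E)$ increases with $E$, inequality \eqref{eq:twosided} has the following consequence.

\begin{Corollary}
If $E$ contains an arc of length $2\alpha$, then
\[
1-\Lambda_n(E)=O\Big(\sqrt n\,\tan^{2n}\frac{\pi-\alpha}4\Big).
\]
\end{Corollary}

\subsection{Monotonicity}
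The question of monotonicity can be settled directly from the main theorem of \cite[\S5]{CGRT}, which we recall. For $r\in(\frac12,1)$, let $\OOO_{n,r}$ be obtained by removing from $\D$ the component of $\{|z^n-1/r|\le1\}$ that contains $1$. These domains shrink as $r$ increases. If $r=\Lambda_n(I_\alpha)$, then there is a conformal map $\Phi$ of $\D$ onto $\OOO_{n,r}$ that fixes $0$ and carries $\T\setminus I_\alpha$ onto $\T\cap\partial\OOO_{n,r}$.

\begin{Proposition}
For each $n\ge1$, the function $\alpha\mapsto\Lambda_n(I_\alpha)$ is strictly increasing on $(0,\pi)$.
\end{Proposition}

\begin{proof}
Let $\omega(r)$ be the harmonic measure of $\T\cap\partial\OOO_{n,r}$ in $\OOO_{n,r}$, evaluated at $0$. By the maximum principle, $\omega$ is nonincreasing. By conformal invariance, $\omega(\Lambda_n(I_\alpha))=1-\alpha/\pi$. Hence $\Lambda_n(I_\alpha)\ge\Lambda_n(I_{\alpha'})$ forces $\alpha\ge\alpha'$.
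\end{proof}

\begin{Remark}
In contrast, $\Lambda_2$ is not monotone under inclusion. Fix $\beta=\beta_2(I_\alpha)$, and adjoin to $I_\alpha$ an arc of small normalized measure $\varepsilon$ centered at $-1$. By Example~\ref{ex:two}, the least eigenvalue of $M_2(\beta)$ changes from $0$ to
\[
c\varepsilon\big(1-\cos(\beta-c\alpha/\pi)\big)+O(\varepsilon^2).
\]
This is positive, because $\sin(\beta-c\alpha/\pi)=c\pi^{-1}\sin\alpha\ne0$. So the larger set has the smaller value of $\Lambda_2$.
\end{Remark}

\section{More general sets}\label{se:general}

\subsection{Sets of given measure}
Let $I=I_\alpha$ with $2\alpha=|E|$. We use the following fact from \cite[\S7]{CGRT}, where it is credited to Qiu: there is an inner function $\theta$ with $\theta(0)=0$ and $\chi_E=\chi_I\circ\theta$ almost everywhere. Such a function preserves $m$, and composing with it gives the second inequality of \cite{CGRT} in
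\begin{equation}\label{eq:range}
\Lambda_1(E)\le\Lambda_n(E)\le\Lambda_n(I).
\end{equation}
The corresponding inequality $\kappa_n(E)\le\kappa_n(I)$ was proved by Abreu and Speckbacher \cite[Theorem~2.1]{AS}. We now determine the cases of equality in \eqref{eq:range}.

\begin{Theorem}\label{th:equality}
Let $n\ge2$. The first inequality in \eqref{eq:range} is an equality if and only if $\widehat{\chi_E}(k)=0$ for $1\le k<n$. The second is an equality if and only if $E$ is an arc, up to a null set.
\end{Theorem}

\begin{proof}
The diagonal of $M_n(\beta_1)$ is zero. So this matrix is positive semidefinite only if it vanishes. That happens precisely when $h=h(0)+O(z^n)$, that is, when $\psi=\psi(0)+O(z^n)$. The first assertion now follows from Theorem~\ref{th:main}.

For the second, take $\beta=\beta_n$ and let $R=q/p$, in the notation of Theorem~\ref{th:extremal}. This rational function has degree at most $n-1$ and is real on $\T$. Solving \eqref{eq:f} for $R$ gives
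\begin{equation}\label{eq:R}
R=h\,\frac{1-f/\lambda}{1-f/\overline\lambda}.
\end{equation}
We use subscripts to indicate the set involved.

We first show that the degree $d$ of $R_I$ is exactly $n-1$. The function
\[
S:=z\,\frac{(R_I/h_I)'}{R_I/h_I}=\frac{zR_I'}{R_I}+\frac{2ic\,z\sin\alpha}{\pi(1-2z\cos\alpha+z^2)}
\]
is rational of degree at most $2d+2$, and it is purely imaginary on $\T$. It is not identically zero, since otherwise \eqref{eq:R} would give $f_I\equiv0$ and $\Lambda_n(I)=1$. By \eqref{eq:R}, $S$ vanishes to order at least $n$ at $0$. By reflection it does so at $\infty$ as well. Hence $2n\le2d+2$, and $d=n-1$.

Now suppose that $\Lambda_n(E)=\Lambda_n(I)$. Then $f_I\circ\theta$ is a best approximant for $E$, so it equals $f_E$. Also $\psi_E=\psi_I\circ\theta$, since the two sides have the same real part and are real at $0$. By \eqref{eq:R}, $R_E=R_I\circ\theta$. In particular $R_E$ is nonconstant, and $\theta$ takes each value finitely many times. By Frostman's theorem, $\theta$ is a finite Blaschke product. Comparing degrees gives $(n-1)\deg\theta\le n-1$. So $\theta$ is a rotation, and $E$ is an arc. The converse holds by rotation invariance.
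\end{proof}

\subsection{Cantor sets}
Inequality \eqref{eq:twosided} determines the rate of convergence for every set, within a factor $1.21$, in terms of the least eigenvalue $1-\kappa_n(E)$ of the Toeplitz matrix of $\T\setminus E$. By \eqref{eq:range}, no set is faster than an arc of the same measure. The next theorem shows that total disconnectedness imposes no bound on how slow the convergence is, and allows exponential rates arbitrarily close to that of the arc.

\begin{Theorem}\label{th:Cantor}
Let $\alpha\in(0,\pi)$ and $\tau=\tan\frac{\pi-\alpha}4$.
\begin{enumerate}
\item[(i)] For every sequence $a_n\to0$ there is a Cantor set $E$ with $|E|=2\alpha$ such that $1-\Lambda_n(E)\ge a_n$ for all large $n$.
\item[(ii)] For every $\rho>\tau^2$ there is a Cantor set $E$ with $|E|=2\alpha$ such that $1-\Lambda_n(E)=O(\rho^n)$.
\item[(iii)] There is a Cantor set $E$ of positive measure such that
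\[
\limsup_{n\to\infty}\frac{1-\Lambda_n(E)}{1-\kappa_n(E)}=\frac\pi{3\sqrt3}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
It is enough to construct compact nowhere dense sets, since such a set of positive measure differs from a Cantor set by a countable set. For $\delta\in(0,1)$, let
\[
A(N,\delta)=\{z\in\T:z^N\in I_{\pi\delta}\}.
\]
This open set has normalized measure $\delta$ and meets every arc longer than $2\pi/N$. The Fourier coefficients of its characteristic function vanish for $0<|j|<N$.

(i) Choose $\delta_k>0$ with $\sum\delta_k<1-\alpha/\pi$. Then choose $N_1<N_2<\cdots$ so that $a_n\le\delta_{k+1}/2$ for $n\ge N_k$. The complement of $\bigcup_kA(N_k,\delta_k)$ is compact and nowhere dense. Intersecting it with a suitable closed arc, we obtain a set $E$ with $|E|=2\alpha$.

If $N_k\le n\le N_{k+1}$ and $p\in\PP_n$, then the integral of $|p|^2$ over $A(N_{k+1},\delta_{k+1})$ is exactly $\delta_{k+1}\norm p^2$. Thus $1-\kappa_n(E)\ge\delta_{k+1}$, and \eqref{eq:twosided} gives $1-\Lambda_n(E)\ge a_n$.

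(ii) Fix $\varepsilon\in(0,1)$ and a dense sequence $(\zeta_j)_{j\ge1}$ in $\T$. Let $U_j$ be the open arc centered at $\zeta_j$ of length $\ell_j=\tau^{2^{j+2}/\varepsilon}$, and put $E'=\overline{I_\alpha}\setminus\bigcup_jU_j$. Given $n$, set
\[
d_j=\lfloor\varepsilon2^{-j}n\rfloor,\qquad Q=\prod_j(z-\zeta_j)^{d_j},\qquad d=\deg Q\le\varepsilon n.
\]
Let $p_0$ be a polynomial of norm one that attains $\kappa_{n-\lfloor\varepsilon n\rfloor}(I_\alpha)$, and let $p=Qp_0\in\PP_n$.

The Taylor coefficients of $1/Q$ are dominated by those of $(1-z)^{-d}$. Since $p_0=p/Q$ has degree less than $n$, it follows that
\[
1=\norm{p_0}\le\binom{n+d}d\norm p\le\varepsilon^{-d}(1+\varepsilon)^{n+d}\norm p\le(e^2/\varepsilon)^{\varepsilon n}\norm p.
\]
On $\T$ we have $|p_0|^2\le n$ and $|Q|\le2^{\varepsilon n}$, while on $U_j$ we have $|Q|\le2^{\varepsilon n}\ell_j^{d_j}$. Also $2d_j+1\ge\frac12+\varepsilon2^{-j-1}n$, so that $\ell_j^{2d_j+1}\le\ell_j^{1/2}\tau^{2n}$. Theorem~\ref{th:arc} now gives
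\[
\int_{\T\setminus E'}|p|^2\,dm\le4^{\varepsilon n}\Big(O\big(\sqrt n\,\tau^{2(1-\varepsilon)n}\big)+n\tau^{2n}\sum_j\ell_j^{1/2}\Big).
\]
Consequently
\[
1-\kappa_n(E')=O\Big(n\big[(4e^4/\varepsilon^2)^\varepsilon\,\tau^{2(1-\varepsilon)}\big]^n\Big),
\]
which is $O(\rho^n)$ if $\varepsilon$ is small enough. Enlarge $E'$ to a compact nowhere dense set $E$ of measure $2\alpha$. This does not decrease $\kappa_n$, and \eqref{eq:twosided} finishes the proof.

(iii) We take $E=\bigcap_kE_k$, where $E_k=\T\setminus\bigcup_{j\le k}A(N_j,\delta_j)$. The parameters satisfy $N_k\ge k$ and $\delta_k\le2^{-k-1}$, and are chosen inductively. Suppose that $k\ge2$ and that $E_{k-1}$ and $\delta_k$ are given. Since $E_{k-1}$ contains an arc, there is an $n_k\ge k$ with $1-\kappa_{n_k}(E_{k-1})<\delta_k/k$. Let $\beta$ solve $\beta=c(1-\delta_k)$, so that $r=\phi(1-\delta_k)$.

Suppose for a moment that $\widehat{\chi_E}(j)=(1-\delta_k)\widehat{\chi_{E_{k-1}}}(j)$ for $0\le j<n_k$. Then we would have
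\begin{equation}\label{eq:open}
1-\kappa_{n_k}(E)<(1+1/k)\,\delta_k\quad\text{and}\quad M_{n_k}(\beta)\text{ positive definite}.
\end{equation}
The second assertion holds because $M_{n_k}(\beta)$ would be the Toeplitz matrix with symbol $\Im\exp\big(i\beta(1-\psi_{E_{k-1}})\big)$, which is nonnegative and not identically zero.

Both conditions in \eqref{eq:open} persist under small changes of these $n_k$ coefficients. The characteristic function of $A(N,\delta_k)$ tends weak-$*$ to $\delta_k$ as $N\to\infty$. We can therefore ensure \eqref{eq:open} by taking $N_k$ large and requiring $\sum_{j>k}\delta_j$ to be small. By Theorem~\ref{th:main},
\[
1-\Lambda_{n_k}(E)\ge1-\phi(1-\delta_k)\sim\frac\pi{3\sqrt3}\,\delta_k.
\]
Together with \eqref{eq:open} and \eqref{eq:twosided}, this proves (iii).
\end{proof}

\begin{Question}
For which sets $E$ does the ratio in \eqref{eq:twosided} tend to $\frac12$?
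\end{Question}

\subsection{Other inner functions}
Let $\Theta$ be a nonconstant inner function, and let $\KK_\Theta=H^2\ominus\Theta H^2$. Since $\Lambda_0(E)=\frac12$, we have $\dist(\chi_E,\Theta H^\infty)\ge\frac12$. The following criterion therefore determines this distance.

\begin{Theorem}
Let $r=\frac12\sec\beta$ with $\beta\in(0,\frac\pi2)$, and let $w=e^{(\pi-2\beta)\widetilde{\chi}}$. Then $\dist(\chi_E,\Theta H^\infty)\le r$ if and only if
\[
\int_E|p|^2w\,dm\le r^2\int_\T|p|^2w\,dm\qquad\text{for all }p\in\KK_\Theta\cap H^\infty.
\]
\end{Theorem}

\begin{proof}
Replace $P_n$ by the projection onto $\KK_\Theta$ in \eqref{eq:GG} and in the definition of $X$. As before, the distance is at most $r$ if and only if $\norm X\le1$. This holds if and only if $\inner{(1-T^2D^{-1})x,x}\ge0$ for all $x\in\KK_\Theta$. By Lemma~\ref{le:key}, it is enough to show that the vectors $P_+(\overline Vp)$, with $p\in\KK_\Theta\cap H^\infty$, form a dense subspace of $\KK_\Theta$.

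These vectors are orthogonal to $\Theta H^\infty$, so they belong to $\KK_\Theta$. Suppose that $g\in\KK_\Theta$ is orthogonal to all of them. For $a\in\D$, take $p=(1-\overline{\Theta(a)}\Theta)/(1-\overline az)$ to obtain
\[
V(a)g(a)=\Theta(a)\int_\T\frac{\overline\Theta Vg}{1-a\overline z}\,dm.
\]
The Cauchy integral of an $L^1$ function lies in $H^{1/2}$. Since $V$ is outer, $\Theta$ divides $g$. Hence $g\in\Theta H^2\cap\KK_\Theta=\{0\}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
L.~D. Abreu and M.~Speckbacher, \emph{Optimal concentration in the Paley--Wiener space}, preprint (2026), arXiv:2607.19192.

\bibitem{AK}
N.~I. Akhiezer and M.~G. Krein, \emph{Some questions in the theory of moments}, Transl. Math. Monogr., vol.~2, Amer. Math. Soc., Providence, RI, 1962.

\bibitem{CGRT}
I.~Chalendar, S.~R. Garcia, W.~T. Ross, and D.~Timotin, \emph{An extremal problem for characteristic functions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4115--4135. Section numbers refer to arXiv:1307.2646.

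\bibitem{FTZ}
C.~Foias, A.~Tannenbaum, and G.~Zames, \emph{Some explicit formulae for the singular values of certain Hankel operators with factorizable symbol}, SIAM J. Math. Anal. \textbf{19} (1988), 1081--1089.

\bibitem{Ga}
J.~B. Garnett, \emph{Bounded analytic functions}, revised first ed., Springer, New York, 2007.

\bibitem{Peller}
V.~V. Peller, \emph{Hankel operators and their applications}, Springer, New York, 2003.

\bibitem{Ros}
M.~Rosenblum, \emph{The absolute continuity of Toeplitz's matrices}, Pacific J. Math. \textbf{10} (1960), 987--996.

\bibitem{Slepian}
D.~Slepian, \emph{Prolate spheroidal wave functions, Fourier analysis, and uncertainty. V: The discrete case}, Bell System Tech. J. \textbf{57} (1978), 1371--1430.

\bibitem{Widom}
H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\end{thebibliography}

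\end{document}
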